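\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\def\A{{\mathfrak a}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\s{{\mathsf s}}
\def\SS{{\mathcal S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}
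\title[Powers of the diagonal ideal]{Minimal generators for the ideal of the diagonal locus of $(\C^2)^n$ and for all its powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of the diagonal locus of $(\C^2)^n$. We attach to each $m$-Dyck word a product of $m$ determinants, in two ways, and prove that either family minimally generates $I^m$. This gives an explicit basis of $I^m/(\x,\y)I^m$ in every bi-degree. It answers questions of Haiman and Stump, and proves a conjecture of Lee and Li and a conjecture of Lee, Li and Loehr.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $n$ and $m$ be positive integers, $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The group $S_n$ acts on $\C[\x,\y]=\C[x_1,y_1,\dots,x_n,y_n]$ by permuting the pairs $(x_i,y_i)$. The configurations in $(\C^2)^n$ with two equal points are cut out by
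$$I=\bigcap_{1\le u<v\le n}(x_u-x_v,\;y_u-y_v).$$
An $n$-element subset $D=\{(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}$ of $\N\times\N$ gives an alternating polynomial
$$\Delta(D)=\det\big(x_u^{\alpha_v}y_u^{\beta_v}\big)_{1\le u,v\le n}\in I,$$
whose sign will not matter. Put $\m=(\x,\y)$ and
$$M^{(m)}=I^m/\m I^m=\bigoplus_{d_1,d_2}M^{(m)}_{d_1,d_2},$$
graded by $x$-degree and $y$-degree. Bihomogeneous elements of $I^m$ generate it minimally exactly when their images form a basis of $M^{(m)}$.

\begin{defn}
An \emph{$m$-Dyck word} is a sequence $\gamma=(\gamma_1,\dots,\gamma_n)\in\N^n$ with $\gamma_1=0$ and $\gamma_{i+1}\le\gamma_i+m$ for all $i<n$. Let $\Gamma$ be the set of these words. Following \cite{Lo}, put
$$\area(\gamma)=\sum_i\gamma_i,\qquad \dinv(\gamma)=\sum_{i<l}\mathrm{sc}(\gamma_i-\gamma_l),$$
where $\mathrm{sc}(p)$ is $m+1-p$ for $1\le p\le m$, is $m+p$ for $-m\le p\le0$, and is $0$ otherwise.
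\end{defn}

Apart from classical facts on symmetric polynomials, we rely only on the following theorem.

\begin{thm}[Haiman]\label{thm:haiman}
{\rm(a)} The polynomials $\Delta(D)$ generate $I$.

{\rm(b)} $\dim M^{(m)}=|\Gamma|=\frac1{mn+1}\binom{mn+n}{n}$.
\end{thm}

Part (a) is \cite[Corollary 3.8.3]{H01}. Part (b) combines Haiman's computation of the Hilbert series of $M^{(m)}$ \cite{H98,H01,H02} with \cite[Theorem 4.4]{GH}; see \cite[\S1 and \S7]{LLL}. The theorem counts the minimal generators but does not exhibit them. Haiman \cite{H04} for $m=1$, and Stump \cite{St} in general, asked for a construction.

\begin{question}\label{question}
Can one attach to each $\gamma\in\Gamma$ an explicit product of $m$ determinants $\Delta(D)$, of bi-degree $(\area(\gamma),\dinv(\gamma))$, so that these products generate $I^m$?
\end{question}

Several partial answers are known when the deficit $k=m\binom n2-d_1-d_2$ is small. For $m=1$, Lee and Li \cite{LL} found a basis of $M^{(1)}_{d_1,d_2}$ when $n\ge8k+5$ and $d_1,d_2\ge(2k+1)n$. They later reached all $k\le n-3$ \cite{LL2}; see also Bergeron and Chen \cite{BC}. For general $m$, Lee, Li and Loehr \cite{LLL} treated $k\le n-6$. Hawkes \cite{Haw} recently gave a partition formula for the dimensions when $m=1$ and $k\le2n-8$. In other directions, Carlsson and Oblomkov \cite{CO} found a monomial basis of the whole ring of diagonal coinvariants, Garsia and Zabrocki \cite{GZ} studied bases of the harmonic alternants, and Turner \cite{Tu} constructed a filtered basis of $I^m$ over $\C[\y]$.

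Complete answers to Question \ref{question} were conjectured in \cite[\S4]{LL} for $m=1$ (an equivalent conjecture is credited there to Can and Loehr), in \cite[Conjecture 6.1]{LLL} for all $m$, and by Jiang \cite{J}. The case $m=1$ of Jiang's conjecture was announced in an earlier form of that work, but the current version states it only as a conjecture. To our knowledge all three have remained open, even for $m=1$. We prove the first two, and the third for $m=1$.

\subsection{Techniques and main result}
We order the elements of $I^m$ by their largest monomial $\x^a$ in the $x$-variables, and study the coefficient of $\x^a$, which is a polynomial in $\y$. There are three steps.

\smallskip
\noindent\textit{Step 1 (Lemma \ref{lem:lc}).} For elements of the right symmetry type, this coefficient is a fixed product of Vandermonde determinants times a partially symmetric polynomial.

\smallskip
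\noindent\textit{Step 2 (Exchange Lemma \ref{lem:exchange}).} A determinantal identity produces elements of $\m I^m$ for which this polynomial is a multiple of
$$\sum_{t:\ a_t\ge j}\;y_t^s\prod_{u:\ j\le a_u<j+m}(y_t-y_u).$$

\noindent\textit{Step 3 (Lemma \ref{lem:span}).} Modulo these sums and the power sums, certain products of Schur polynomials span. This is proved by deleting and contracting in a graph.

\smallskip
The generators are defined as follows.

\begin{defn}\label{def:G}
Let $\gamma\in\Gamma$ and $0\le r\le m-1$. For $i\in[n]$ put $\alpha_i=\lfloor(\gamma_i+r)/m\rfloor$ and $j_i=m\alpha_i-r$, so that $j_i\le\gamma_i\le j_i+m-1$. Put
$$\beta_i=\#\{l<i:\ j_i\le\gamma_l\le j_i+m\},\qquad
\beta_i'=\#\{l>i:\ j_i-1\le\gamma_l\le j_i+m-1\}.$$
Let $D_r(\gamma)=\{(\alpha_i,\beta_i)\}_{i\in[n]}$ and $D'_r(\gamma)=\{(\alpha_i,\beta'_i)\}_{i\in[n]}$. Each has $n$ elements, since $\beta_i$ and $\beta_i'$ are strictly monotone in $i$ when $\alpha_i$ is fixed. Define
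$$G(\gamma)=\prod_{r=0}^{m-1}\Delta(D_r(\gamma)),\qquad G'(\gamma)=\prod_{r=0}^{m-1}\Delta(D'_r(\gamma)).$$
\end{defn}

\begin{exmp}
Let $m=2$ and $\gamma=(0,2,0,1,1)$, which has area $4$ and dinv $13$. Then
\begin{align*}
D_0&=\{(0,0),(1,0),(0,2),(0,3),(0,4)\},& D_1&=\{(0,0),(1,0),(0,1),(1,1),(1,2)\},\\
D_0'&=\{(0,3),(1,2),(0,2),(0,1),(0,0)\},& D_1'&=\{(0,1),(1,3),(0,0),(1,1),(1,0)\}.
\end{align*}
Both $G(\gamma)$ and $G'(\gamma)$ have bi-degree $(4,13)$.
\end{exmp}

\begin{thm}[Main Theorem]\label{mainthm}
For all $n,m\ge1$, each of $\{G(\gamma)\}_{\gamma\in\Gamma}$ and $\{G'(\gamma)\}_{\gamma\in\Gamma}$ is a minimal set of generators of $I^m$. For every bi-degree $(d_1,d_2)$, the elements
$$\big\{G(\gamma)\ :\ \gamma\in\Gamma,\ \area(\gamma)=d_1,\ \dinv(\gamma)=d_2\big\}$$
form a basis of $M^{(m)}_{d_1,d_2}$, and the same holds with $G'$ in place of $G$.
\end{thm}

\begin{remark}
Several ideas in the proof come from earlier work. Filtering by the exponents of one set of variables, with quotients of Hessenberg type, is the strategy of \cite{CO}. Step 1 is essentially Cavey's analysis of leading terms \cite{Ca}. The sums in Step 2 are modeled on the relations for regular nilpotent Hessenberg varieties \cite{AHHM} and Solomon--Terao algebras \cite{AMMN}, and their description by cuts follows the separator derivations of \cite{Mu}. The induction in Step 3 adapts the method of \cite{HHMPT} and \cite{ACKMR}, and its purely monomial case is essentially in \cite{ACKMR}. The new points are that these relations hold in $M^{(m)}$, and that the induction can carry Schur polynomials in overlapping sets of variables. We prove all that we need from these sources.
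\end{remark}

In \S2 we set up leading coefficients and reduce generation to two propositions. In \S3 we prove these propositions and the main theorem. In \S4 we match our generators with the conjectured ones.

\section{Leading coefficients}
This section introduces the leading coefficient map and computes it on products of determinants. It ends with Corollary \ref{cor:generate}, the generation half of the main theorem.

For $Z\subset[n]$ let $\Sym(Z)$ be the ring of symmetric polynomials in the variables $y_u$, $u\in Z$, and put
$$\delta_Z=\prod_{u<v\text{ in }Z}(y_v-y_u),\qquad P_Z(w)=\prod_{u\in Z}(w-y_u).$$
For $B\subset\N$ with $|B|=|Z|$, let $\s_B(Z)=\det(y_u^b)_{u\in Z,\,b\in B}/\delta_Z$ be the Schur polynomial; it is $1$ if $Z=\emptyset$. These form a basis of $\Sym(Z)$, and $\s_B(Z)$ has degree $\max B-|Z|+1$ in each of its variables.

For $c\in\N$ let $\Bx(Z;c)\subset\Sym(Z)$ consist of the polynomials of degree at most $c$ in each variable. It has the basis $\s_B(Z)$ with $B\subset\{0,\dots,|Z|+c-1\}$, so its dimension is $\binom{|Z|+c}{c}$. Let $\Bx^\circ(Z;c)$ be the span of those basis elements for which $0\in B$. Setting one variable to zero in a Schur polynomial gives
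\begin{equation}\label{eq:restrict}
\Bx^\circ(Z;c)\big|_{y_v=0}=\Bx(Z\setminus\{v\};c)\qquad(v\in Z).
\end{equation}

Order $\N^n$ by declaring $a<b$ if $a_i<b_i$ at the last index $i$ where $a$ and $b$ differ. This is a well-order compatible with addition. The largest rearrangement of a vector is the weakly increasing one. To compare two weakly increasing vectors, take the largest value whose multiplicities in them differ; the vector containing it more often is larger. We write $[\x^a]f\in\C[\y]$ for the coefficient of $\x^a$ in $f$, and $f\preceq a$ if $[\x^b]f=0$ for all $b>a$.

\begin{defn}\label{def:windows}
Fix a weakly increasing $a\in\N^n$, and call $a_u$ the \emph{level} of $u$. For integers $k,j$ put
$$Y_k=\{u:a_u=k\},\quad c_k=|Y_k|,\quad Z_j=Y_j\cup\dots\cup Y_{j+m-1},\quad T_j=\{u:a_u\ge j\}.$$
The \emph{windows} $Z_j$ are empty for $j\le-m$, and products over $j$ will run over $j\ge1-m$. Let $W\subset S_n$ be the stabilizer of $a$, and put
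$$\SS_a=\C[\y]^W,\qquad \delta=\prod_j\delta_{Z_j}=\prod_{u<v}(y_v-y_u)^{\max(m-a_v+a_u,\,0)}.$$
Let $A=\{f\in I^m:\sigma(f)=\sgn(\sigma)^mf\text{ for all }\sigma\in S_n\}$ and $F_a=\{f\in A:f\preceq a\}$. Let $\Gamma(a)$ be the set of words in $\Gamma$ that are rearrangements of $a$.
\end{defn}

\begin{lem}\label{lem:lc}
If $f\in F_a$, then $[\x^a]f=\delta\cdot\lc_a(f)$ for some $\lc_a(f)\in\SS_a$.
\end{lem}
\begin{proof}
Fix $u<v$ and write $f=\sum_e(y_v-y_u)^ef_e$, where $f_e$ does not involve $y_v$. Since $f\in(x_v-x_u,y_v-y_u)^m$, the polynomial $f_e$ is divisible by $(x_v-x_u)^{m-e}$ for $e<m$. So is the part $g_e$ of $f_e$ formed by the terms that have degree $a_i$ in $x_i$ for all $i\ne u,v$ and total degree $a_u+a_v$ in $x_u,x_v$.

The set of $x$-exponents of $f$ is stable under $S_n$, and $f\preceq a$. Hence no term of $g_e$ has degree greater than $a_v$ in $x_u$ or in $x_v$. Thus $g_e$ is $(x_ux_v)^{a_u}$ times a polynomial of degree $a_v-a_u$ in $x_u,x_v$, and it must vanish when $m-e>a_v-a_u$. It follows that $[\x^a]f=\sum_e(y_v-y_u)^e[\x^a]g_e$ is divisible by the power of $y_v-y_u$ that occurs in $\delta$. So $\delta$ divides $[\x^a]f$.

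A transposition in $W$ multiplies both $[\x^a]f$ and $\delta$ by $(-1)^m$, so the quotient is $W$-invariant.
\end{proof}

For $0\le r\le m-1$ let $a^r=(\lfloor(a_u+r)/m\rfloor)_{u\in[n]}$. These vectors are weakly increasing, their sum is $a$, and $\{u:a^r_u=k\}=Z_{mk-r}$. Every $j\ge1-m$ equals $mk-r$ for a unique such $r$ and a unique $k\ge0$.

\begin{lem}\label{lem:products}
{\rm(i)} For each $j$ choose $B_j\subset\N$ with $|B_j|=|Z_j|$, and let $D_r=\{(k,b):k\ge0,\ b\in B_{mk-r}\}$. Then $\Delta(D_r)\preceq a^r$ and
$$[\x^{a^r}]\Delta(D_r)=\pm\prod_{k\ge0}\delta_{Z_{mk-r}}\,\s_{B_{mk-r}}(Z_{mk-r}).$$
Consequently $\prod_r\Delta(D_r)\in F_a$, and its image under $\lc_a$ is $\pm\prod_j\s_{B_j}(Z_j)$.

{\rm(ii)} The products $\prod_jf_j$ with $f_j\in\Sym(Z_j)$ span $\SS_a$.
\end{lem}
\begin{proof}
(i) Every $x$-exponent of $\Delta(D_r)$ is a rearrangement of $a^r$, and the coefficient of $\x^{a^r}$ is read off by Laplace expansion. The last assertion holds because the order is compatible with addition.

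(ii) The span is a subalgebra of $\SS_a$. Since $T_k$ is the disjoint union of $Z_k,Z_{k+m},\dots$, it contains the power sums in the variables of $T_k$. It therefore contains those of $Y_k=T_k\setminus T_{k+1}$, and these generate $\SS_a$.
\end{proof}

Let $\gamma\in\Gamma(a)$. In the subword of $\gamma$ formed by the letters in $[j,j+m]$, number the positions $0,1,\dots$ from the left, and let $B_j(\gamma)$ be the set of positions of the letters other than $j+m$. In the subword formed by the letters in $[j-1,j+m-1]$, number the positions $0,1,\dots$ from the right, and let $B'_j(\gamma)$ be the set of positions of the letters other than $j-1$. By Definition \ref{def:G} and Lemma \ref{lem:products}, $G(\gamma)$ and $G'(\gamma)$ lie in $F_a$, and
\begin{equation}\label{eq:lcG}
\lc_a G(\gamma)=\pm\prod_j\s_{B_j(\gamma)}(Z_j),\qquad \lc_a G'(\gamma)=\pm\prod_j\s_{B'_j(\gamma)}(Z_j).
\end{equation}

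\begin{defn}
Let $\q_a$ be the ideal of $\SS_a$ generated by the power sums $\sum_{t\in[n]}y_t^s$ for $s\ge1$ and by
$$\rho_{j,s}=\sum_{t\in T_j}y_t^s\,P_{Z_j}(y_t)\qquad(j\ge1-m,\ s\ge0).$$
\end{defn}

The next two propositions are proved in \S3. In both, $a\in\N^n$ is any weakly increasing vector.

\begin{prop}\label{prop:relations}
$\q_a\subset\lc_a(F_a\cap\m I^m)$.
\end{prop}

\begin{prop}\label{prop:span}
Each of the families $\{\lc_aG(\gamma)\}_{\gamma\in\Gamma(a)}$ and $\{\lc_aG'(\gamma)\}_{\gamma\in\Gamma(a)}$ spans $\SS_a/\q_a$.
\end{prop}

\begin{cor}\label{cor:generate}
Each of $\{G(\gamma)\}_{\gamma\in\Gamma}$ and $\{G'(\gamma)\}_{\gamma\in\Gamma}$ generates $I^m$.
\end{cor}
\begin{proof}
Let $0\ne f\in A$. Its largest $x$-exponent $a$ is weakly increasing. By the two propositions, we can subtract from $f$ a linear combination of the $G(\gamma)$, $\gamma\in\Gamma(a)$, and an element of $F_a\cap\m I^m$ so as to cancel $[\x^a]f$. The result lies in $A$ and has only $x$-exponents less than $a$. By induction on $a$, the $G(\gamma)$ span $A$ modulo $\m I^m$.

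By Theorem \ref{thm:haiman}(a), $A$ generates $I^m$. So the $G(\gamma)$ span $M^{(m)}$, and the graded Nakayama lemma applies. The proof for $G'$ is the same.
\end{proof}

\section{Proof of main theorem}
We begin with the Exchange Lemma, which gives Proposition \ref{prop:relations}. We then prove the Box Lemma and the Deletion--Contraction Lemma, combine them in Lemma \ref{lem:span}, and deduce Proposition \ref{prop:span} and the main theorem.

For monomials $\varphi_1,\dots,\varphi_n,\psi$ in two variables $\xi,\eta$, write $[\varphi_1,\dots,\varphi_n]=\det(\varphi_v(x_u,y_u))$ and $p(\psi)=\sum_u\psi(x_u,y_u)$. Expanding over permutations gives the following identity, which is also a basic tool in \cite{LL}:
\begin{equation}\label{eq:leibniz}
p(\psi)\,[\varphi_1,\dots,\varphi_n]=\sum_{v=1}^n[\varphi_1,\dots,\psi\varphi_v,\dots,\varphi_n].
\end{equation}

\begin{lem}[Exchange Lemma]\label{lem:exchange}
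Let $b\in\N^n$ be weakly increasing, let $X_l=\{u:b_u=l\}$, and let $f_l\in\Sym(X_l)$, with $f_l=1$ if $X_l=\emptyset$. Fix $k,s\in\N$ and put $Z=X_k$, $T=\{u:b_u\ge k\}$. There is an alternating polynomial $E\in\m I$ with $E\preceq b$ and
$$[\x^b]E=\Big(\sum_{t\in T}y_t^sP_Z(y_t)\Big)\prod_l\delta_{X_l}f_l.$$
\end{lem}
\begin{proof}
Let $z=|Z|$ and $h=|T|$. Take $n+1$ monomials $\chi_1,\dots,\chi_{n-h},\varphi_0,\dots,\varphi_h$ whose $\xi$-degrees, in weakly increasing order, are the entries of $b$ together with one extra $k$. Their $\eta$-degrees are arbitrary. Thus the $\chi$'s have $\xi$-degree less than $k$, we have $\varphi_i=\xi^k\eta^{\beta_i}$ for $0\le i\le z$, and $\varphi_i$ has $\xi$-degree greater than $k$ for $i>z$. For $0\le i\le h$ put
$$\psi_i=\eta^s\varphi_i/\xi^k,\qquad \Delta_i=[\chi_1,\dots,\chi_{n-h},\varphi_0,\dots,\widehat{\varphi_i},\dots,\varphi_h].$$
Use \eqref{eq:leibniz} to write $p(\psi_i)\Delta_i=\Phi_i+\Psi_i$, where $\Phi_i$ collects the terms in which $\psi_i$ multiplies a $\varphi$, and $\Psi_i$ those in which it multiplies a $\chi$.

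For $i<i'$ we have $\psi_i\varphi_{i'}=\psi_{i'}\varphi_i$. The corresponding terms of $\Phi_i$ and $\Phi_{i'}$ differ by moving this column past $i'-i-1$ others. Hence $\sum_{i=0}^h(-1)^i\Phi_i=0$, and
\begin{equation}\label{eq:E}
E_0:=\sum_{i>z}(-1)^ip(\psi_i)\Delta_i=-\sum_{i\le z}(-1)^i\Phi_i+\sum_{i>z}(-1)^i\Psi_i.
\end{equation}
This is an alternating element of $\m I$, because $\psi_i$ is not constant for $i>z$.

Consider a term of $\Psi_i$ with $i>z$. Its $\xi$-degrees arise from $b$ by replacing two entries $e'<k<e$ with $k$ and $e+e'-k$. Both new entries are less than $e$, so all $x$-exponents of this term are less than $b$.

For $i\le z$ we have $\psi_i=\eta^{s+\beta_i}$, so $\Delta_i$ and all terms of $\Phi_i$ have $\xi$-degrees $b$. In particular $E_0\preceq b$. For $l\ne k$ let $g_l=\det(y_u^\beta)$, where $u$ runs over $X_l$ and $\beta$ over the $\eta$-degrees of our monomials of $\xi$-degree $l$. Then for $i\le z$,
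$$[\x^b]\Delta_i=\det(y_u^{\beta_{i'}})_{u\in Z,\;0\le i'\le z,\;i'\ne i}\cdot\prod_{l\ne k}g_l,\qquad
[\x^b]\Phi_i=\Big(\sum_{t\in T}y_t^{s+\beta_i}\Big)[\x^b]\Delta_i.$$
The second formula is \eqref{eq:leibniz} applied to each block $X_l$ with $l\ge k$. Substituting in \eqref{eq:E} and recognizing an expansion along the first row, we obtain
$$[\x^b]E_0=-\sum_{t\in T}y_t^s\,g(y_t,\y_Z)\prod_{l\ne k}g_l,\qquad\text{where } g(w_0,\dots,w_z)=\det(w_u^{\beta_i})_{0\le u,i\le z}.$$

Now take linear combinations over the choices of $\eta$-degrees. This lets us replace each $g_l$ by $\delta_{X_l}f_l$. It also lets us replace $-g(w,\y_Z)$ by any alternating polynomial in $z+1$ variables, that is, by $P_Z(w)\delta_Z\,f(w,\y_Z)$ with $f$ symmetric in all $z+1$ variables. Finally, a power sum in $\y_Z$ is a power sum in $(w,\y_Z)$ minus a power of $w$. Hence $f_k=\sum_ew^ef^{(e)}(w,\y_Z)$ with each $f^{(e)}$ symmetric. Apply the construction with $s+e$ and $f^{(e)}$ in place of $s$ and $f$, and sum over $e$.
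\end{proof}

\begin{exmp}
Take $b=(0,1,2)$, $k=s=0$ and $(\varphi_0,\dots,\varphi_3)=(1,\eta,\xi,\xi^2)$. Then
$$p(\xi)[1,\eta,\xi^2]-p(\xi^2)[1,\eta,\xi]=[1,\xi\eta,\xi^2]+[1,\xi,\xi^2\eta]-2[\eta,\xi,\xi^2].$$
The two terms $[1,\eta,\xi^3]$ have cancelled, and the coefficient of $\x^b$ is $(y_2-y_1)+(y_3-y_1)$.
\end{exmp}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
By Lemma \ref{lem:products}(ii), it is enough to treat a generator of $\q_a$ multiplied by a product $f=\prod_jf_j$ with $f_j\in\Sym(Z_j)$. By Lemma \ref{lem:products}(i) and linearity, there are alternating polynomials $E_r\preceq a^r$ with $[\x^{a^r}]E_r=\prod_{k}\delta_{Z_{mk-r}}f_{mk-r}$. Their product lies in $F_a$ and is sent to $f$ by $\lc_a$. Multiplying it by $\sum_ty_t^s\in\m$ takes care of the power sums.

For $\rho_{j,s}$, write $j=mk-r$ and apply the Exchange Lemma to $b=a^r$, for which $Z=Z_j$ and $T=T_j$. Replace the factor $E_r$ by the resulting $E\in\m I$. The new product lies in $F_a\cap\m I^m$ and is sent to $\rho_{j,s}f$.
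\end{proof}

A product of subspaces of $\C[\y]$ will mean the span of the products of their elements. For $Z=\{u_1<\dots<u_z\}$ let $\Art(Z;c)$ be the span of the monomials $\prod_iy_{u_i}^{e_i}$ with $0\le e_i\le z-i+c$, and let $\Art(Z)=\Art(Z;0)$. Define $\Art'(Z;c)$ and $\Art'(Z)$ in the same way with the order of $Z$ reversed.

\begin{lem}[Box Lemma]\label{lem:box}
For $c\in\N$, multiplication $\Art(Z)\otimes\Bx(Z;c)\to\Art(Z;c)$ is bijective. The same holds for $\Art'$.
\end{lem}
\begin{proof}
The monomials in $\Art(Z)$ are Artin's basis of $\C[y_u:u\in Z]$ over $\Sym(Z)$, so the map is injective. Both sides have dimension $z!\binom{z+c}{c}=(c+1)\cdots(c+z)$.
\end{proof}

From here through Lemma \ref{lem:span}, we allow $a$ to be any weakly increasing sequence of $n$ integers, with $Y_k$, $c_k$, $Z_j$ defined as before. Make $[n]$ into a graph in which distinct $u,v$ are adjacent when $|a_u-a_v|\le m$. Then
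\begin{equation}\label{eq:interval}
\text{if $u<w<v$ and $u,v$ are adjacent, then $w$ is adjacent to both.}
\end{equation}
Subsets of $[n]$ carry the induced graph.

\begin{defn}
Let $N\subset V\subset[n]$ and $\C[V]=\C[y_u:u\in V]$. A \emph{cut} of $V$ is a pair $(C,K)$ of disjoint subsets of $V$ such that every neighbor in $V$ of a vertex of $C$ lies in $C\cup K$. Put
$$\rho(C,K,s)=\sum_{t\in C}y_t^sP_K(y_t).$$
Let $\A(V,N)\subset\C[V]$ be the ideal generated by the $\rho(C,K,s)$ for all cuts $(C,K)$ and all $s\ge1$, together with the $\rho(C,K,0)$ for the cuts with $C\cap N=\emptyset$.
\end{defn}

Splitting $C$ into components shows that the cuts with $C$ connected suffice. The cut $(V,\emptyset)$ shows that $\A(V,N)$ contains $\sum_{t\in V}y_t^s$ for $s\ge1$, and that $\A(V,\emptyset)$ is the unit ideal if $V\ne\emptyset$.

\begin{lem}[Deletion--Contraction Lemma]\label{lem:dc}
Suppose $N\ne\emptyset$ and let $v=\min N$. Put $V^+=V\setminus\{v\}$ and $N^-=N\setminus\{v\}$, and let $N^+$ be the union of $N^-$ and the set of neighbors of $v$ in $V$. Then
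$$y_v\,\A(V,N^-)\subset\A(V,N),\qquad \A(V^+,N^+)\subset\A(V,N)\big|_{y_v=0}.$$
\end{lem}
\begin{proof}
For the first inclusion we need only consider $\rho(C,K,0)$ with $C\cap N=\{v\}$. Here
$$y_v\,\rho(C,K,0)=\rho(C,K,1)-\rho(C\setminus\{v\},K\cup\{v\},0),$$
and both terms on the right are generators of $\A(V,N)$.

For the second, let $\rho(C,K,s)$ be a generator of $\A(V^+,N^+)$ with $C$ connected and nonempty. Then $C$ is a component of $V^+\setminus K$.

\emph{Case 1: $C$ contains no neighbor of $v$.} Then $(C,K)$ is a cut of $V$, and $\rho(C,K,s)$ is also a generator of $\A(V,N)$.

\emph{Case 2: $C$ contains a neighbor of $v$, and $C\cap N=\emptyset$.} Since $C$ meets $N^+$, we have $s\ge1$. The generator $\rho(C,K\cup\{v\},s-1)$ of $\A(V,N)$ restricts to $\rho(C,K,s)$.

\emph{Case 3: $C$ contains a neighbor of $v$ and meets $N$.} Again $s\ge1$. We claim that $C$ contains a neighbor of $v$ greater than $v$. If the given neighbor is less than $v$, then $C$ has vertices on both sides of $v$, because $v=\min N$. Being connected, $C$ then has an edge $\{u,u'\}$ with $u<v<u'$, and $u'$ is adjacent to $v$ by \eqref{eq:interval}. This proves the claim.

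The neighbors of $v$ greater than $v$ are pairwise adjacent, again by \eqref{eq:interval}. So every other component $C'$ of $V^+\setminus K$ falls under Case 1 or Case 2. Now
$$\rho(C,K,s)=\Big(\sum_{t\in V}y_t^sP_K(y_t)\Big)\Big|_{y_v=0}-\sum_{C'\ne C}\rho(C',K,s),$$
and the sum over $V$ is a $\C[V]$-linear combination of power sums of positive degree.
\end{proof}

\begin{defn}
Let $V\subset[n]$, let $L$ be an integer, and put $Q=\{u\in V:a_u\le L\}$. The triple $(V,N,L)$ is \emph{admissible} if $N$ is a final segment of $Q$, possibly empty, and $a_u+m\le L$ for every $u\in[n]\setminus V$. In that case put, for $u\in Q$,
$$d(u)=\#\{u'\in Q:\ u'>u,\ u'\text{ adjacent to }u\}+\begin{cases}1&\text{if }u\in N,\\0&\text{if }u\notin N.\end{cases}$$
Let $\Mon(V,N,L)$ be the span of the monomials $\prod_{u\in Q}y_u^{e_u}$ with $0\le e_u<d(u)$; it is zero if some $d(u)=0$. Define
$$U(V,N,L)=\Mon(V,N,L)\prod_{k>L,\ c_k>0}\Bx^\circ(Z_{k-m};c_k)\,\Art(Y_k).$$
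By admissibility, this is a subspace of $\C[V]$.
\end{defn}

\begin{lem}\label{lem:span}
If $(V,N,L)$ is admissible, then $U(V,N,L)+\A(V,N)=\C[V]$.
\end{lem}
\begin{proof}
We use induction on $|V|$, and for fixed $|V|$ on $|N|$. If $V=\emptyset$, then no level exceeds $L$ and $U(V,N,L)=\C$. If $V\ne\emptyset$ and $N=\emptyset$, the ideal is the unit ideal. Otherwise take $v,V^+,N^-,N^+$ as in Lemma \ref{lem:dc}, and let $L^+=\max(L,a_v+m)$.

The triple $(V,N^-,L)$ is admissible. So is $(V^+,N^+,L^+)$. Indeed, $N^+$ consists of all $u>v$ in $V$ of level at most $L^+$ together with the neighbors of $v$ less than $v$, and the latter form a final segment of $\{u\in V:u<v\}$. We claim that
\begin{equation}\label{eq:claim}
y_v\,U(V,N^-,L)\subset U(V,N,L),\qquad U(V,N,L)\big|_{y_v=0}=U(V^+,N^+,L^+).
\end{equation}
The inclusion holds because removing $v$ from $N$ lowers $d(v)$ by one and changes nothing else.

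To prove the equality, for $L\le k\le L^+$ let $Q_k=\{u\in V^+:a_u\le k\}$. Define $d_k$ and $\Mon_k$ in the same way as $d$ and $\Mon$, with $Q_k$ and $N^+\cap Q_k$ in place of $Q$ and $N$. Then $\Mon_{L^+}=\Mon(V^+,N^+,L^+)$. Also $d_L=d$ on $Q\setminus\{v\}$. This is clear for $u>v$, while a vertex $u<v$ loses the neighbor $v$ exactly when it joins $N^+$. Since $d(v)\ge1$, we get $\Mon(V,N,L)|_{y_v=0}=\Mon_L$.

Let $L<k\le L^+$. If $c_k=0$, then $\Mon_k=\Mon_{k-1}$. Suppose $c_k>0$. We have $k-m\le a_v\le L<k$, so $v\in Z_{k-m}$. The set $Z=Z_{k-m}\setminus\{v\}$ is a final segment of $Q_{k-1}$, and it consists of the vertices of $Q_{k-1}$ adjacent to $Y_k$. The vertices of $Z$ are pairwise adjacent, and $Z\cup Y_k\subset N^+$. Hence
$$\Mon_{k-1}=H\cdot\Art(Z),\qquad \Mon_k=H\cdot\Art(Z;c_k)\Art(Y_k),$$
where $H$ is a span of monomials in the variables of $Q_{k-1}\setminus Z$. By \eqref{eq:restrict} and the Box Lemma,
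$$\Mon_{k-1}\cdot\Bx^\circ(Z_{k-m};c_k)\big|_{y_v=0}\cdot\Art(Y_k)=\Mon_k.$$
Apply this for $k=L+1,\dots,L^+$ in turn. The factors with $k>L^+$ do not involve $y_v$, so \eqref{eq:claim} follows.

Put $U=U(V,N,L)+\A(V,N)$. By \eqref{eq:claim}, Lemma \ref{lem:dc} and the induction hypothesis, $U|_{y_v=0}=\C[V^+]$ and $U\supset y_v\C[V]$. Therefore $U=\C[V]$.
\end{proof}

We now return to $a\in\N^n$.

\begin{lem}\label{lem:descend}
Let $H$ be a subspace of $\SS_a$ such that $H\prod_k\Art(Y_k)+\A([n],Y_0)=\C[\y]$. Then $H+\q_a=\SS_a$. The same holds with $\Art'$ in place of $\Art$.
\end{lem}
\begin{proof}
We first show that $\A([n],Y_0)\subset\q_a\C[\y]$. Take a generator $\rho(C,K,s)$ with $C$ connected and nonempty, and let $e$ and $e'$ be the smallest and largest levels in $C$. Consecutive levels in $C$ differ by at most $m$, so every vertex of level in $[e-m,e'+m]$ lies in $C\cup K$. Hence $Z_{e-m}$ and $Z_{e'+1}$ are contained in $K$, and
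$$\rho(C,K,s)=\sum_{t\in T_{e-m}}y_t^sP_K(y_t)-\sum_{t\in T_{e'+1}}y_t^sP_K(y_t).$$
Since $P_{Z_{e'+1}}$ divides $P_K$, the second sum is a $\C[\y]$-linear combination of the $\rho_{e'+1,s'}$. If $e\ge1$, the first is likewise a combination of the $\rho_{e-m,s'}$. If $e=0$, then $C$ meets $Y_0$, so $s\ge1$, and the first sum is a combination of power sums of positive degree.

Now apply the operator $f\mapsto\big(\prod_k\delta_{Y_k}\big)^{-1}\sum_{\sigma\in W}\sgn(\sigma)\sigma(f)$. It is an $\SS_a$-linear surjection $\C[\y]\to\SS_a$, so it maps $\q_a\C[\y]$ into $\q_a$. For degree reasons it maps $\prod_k\Art(Y_k)$ and $\prod_k\Art'(Y_k)$ to constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
Suppose that $c_k>0$ and $Z_{k-m}=\emptyset$ for some $k\ge1$. Then $\rho_{k-m,0}=|T_{k-m}|$ is a nonzero constant, and there is nothing to prove. So we assume that this does not happen. In particular $c_0>0$. Below, $\prod^*$ denotes a product over the $k\ge1$ with $c_k>0$.

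\smallskip
\emph{The family $G$.} Let $k\ge1$. A word with letters at most $k$ is an $m$-Dyck word if and only if deleting its $k$'s leaves an $m$-Dyck word and every maximal run of $k$'s immediately follows a letter in $[k-m,k-1]$. So the words of $\Gamma(a)$ are built by inserting the letters $1,2,\dots$ in turn. The choice at step $k$ is a shuffle of $c_k$ letters $k$ with the $|Z_{k-m}|$ letters in $[k-m,k-1]$ that does not begin with $k$. This shuffle is recorded by $B_{k-m}(\gamma)$.

Thus, for the $k$ with $c_k>0$, the sets $B_{k-m}(\gamma)$ range independently over the $|Z_{k-m}|$-element subsets of $\{0,\dots,|Z_{k-m}|+c_k-1\}$ that contain $0$. For $c_k=0$ the corresponding Schur polynomial is $1$. Hence
\begin{equation}\label{eq:count}
|\Gamma(a)|={\prod}^*\binom{|Z_{k-m}|+c_k-1}{c_k},
\end{equation}
and by \eqref{eq:lcG} the $\lc_aG(\gamma)$ span $H=\prod^*\Bx^\circ(Z_{k-m};c_k)$. The triple $([n],Y_0,0)$ is admissible, and $U([n],Y_0,0)=H\prod_{k\ge0}\Art(Y_k)$. Lemmas \ref{lem:span} and \ref{lem:descend} give $H+\q_a=\SS_a$.

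\smallskip
\emph{The family $G'$.} Reverse the order of the vertices and negate the levels. The graph and the ideal $\A([n],Y_0)$ do not change. The triple $([n],Y_0,0)$ is again admissible, now with $Q=[n]$. In the original order, the $i$-th vertex of $Y_k$ has $|Z_{k-m}|+i-1$ smaller neighbors. So Lemma \ref{lem:span} says that
$$\Art'(Y_0)\,{\prod}^*\Art'(Y_k;|Z_{k-m}|-1)$$
spans $\C[\y]$ modulo $\A([n],Y_0)$. By the Box Lemma and Lemma \ref{lem:descend}, we have $H'+\q_a=\SS_a$, where
$$H'={\prod}^*\Bx(Y_k;|Z_{k-m}|-1).$$
By \eqref{eq:count}, $\dim H'=|\Gamma(a)|$. It remains to show that the polynomials $g_\gamma=\prod_j\s_{B'_j(\gamma)}(Z_j)$, $\gamma\in\Gamma(a)$, lie in $H'$ and are linearly independent.

They are $W$-invariant, so membership in $H'$ is a bound on their degree in each variable. Let $u\in Y_k$. Then $u\in Z_j$ exactly for $k-m<j\le k$. The degree of $\s_{B'_j(\gamma)}(Z_j)$ in $y_u$ is the number of letters $j-1$ to the right of the first letter of $\gamma$ in $[j,j+m-1]$. This is at most $c_{j-1}$, so $g_\gamma$ has degree at most $|Z_{k-m}|$ in $y_u$. For $k=0$ this bound is $0$, as required.

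For $k\ge1$, let $i$ be the first position with $\gamma_i\ge k$, and let $e=\max(\gamma_1,\dots,\gamma_{i-1})$. Then $k-m\le e<k$, and some letter $e$ precedes all larger letters. So the factor with $j=e+1$ has degree at most $c_e-1$ in $y_u$. Thus $g_\gamma\in H'$.

Next, $\gamma$ is determined by the sets $B'_j(\gamma)$. In the subword of letters at least $k$, each letter still exceeds its predecessor by at most $m$. So each maximal run of $k$'s in this subword either ends it or immediately precedes a letter in $[k+1,k+m]$. The subword is therefore determined by the subword of letters at least $k+1$ and by $B'_{k+1}(\gamma)$.

The factors of $g_\gamma$ with $j\le0$ equal $1$, and the factor with $j=k+1\ge1$ is a Schur basis element of $\Bx(Z_{k+1};c_k)$. So independence follows once we know that multiplication
\begin{equation}\label{eq:inj}
\bigotimes_{k\ge0}\Bx(Z_{k+1};c_k)\longrightarrow\C[\y]
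\end{equation}
is injective. Let $R_k$ be the span of the monomials in the $y_u$, $u\in T_k$, in which the exponent of $y_u$ is at most the number of smaller neighbors of $u$ in $T_k$. The window $Z_{k+1}$ is an initial segment of $T_{k+1}$, its vertices are pairwise adjacent, and they are the vertices of $T_{k+1}$ within $m$ of level $k$. By the Box Lemma, multiplication
$$R_{k+1}\otimes\Bx(Z_{k+1};c_k)\otimes\Art'(Y_k)\longrightarrow R_k$$
is bijective. Since $R_k=\C$ for large $k$, descending induction shows that multiplication is injective on $\bigotimes_k\big(\Bx(Z_{k+1};c_k)\otimes\Art'(Y_k)\big)$. As $1\in\Art'(Y_k)$, the map \eqref{eq:inj} is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Corollary \ref{cor:generate}, each family spans $M^{(m)}$. Each has $|\Gamma|$ members, so it is a basis by Theorem \ref{thm:haiman}(b). It remains to compute the bi-degrees.

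The $x$-degree is $\sum_i\sum_r\lfloor(\gamma_i+r)/m\rfloor=\area(\gamma)$. As $r$ varies, $j_i$ takes each value in $[\gamma_i-m+1,\gamma_i]$ once. So a pair $i<l$ contributes
$$\#\big([\gamma_l-m+1,\gamma_l]\cap[\gamma_i-m,\gamma_i]\big)\quad\text{and}\quad\#\big([\gamma_i-m+1,\gamma_i]\cap[\gamma_l-m+1,\gamma_l+1]\big)$$
to the $y$-degrees of $G(\gamma)$ and $G'(\gamma)$ respectively, where we count integer points. Both numbers equal $\mathrm{sc}(\gamma_i-\gamma_l)$, so both $y$-degrees equal $\dinv(\gamma)$.
\end{proof}

\begin{remark}
The main theorem gives
$$\sum_{d_1,d_2}q^{d_1}t^{d_2}\dim M^{(m)}_{d_1,d_2}=\sum_{\gamma\in\Gamma}q^{\area(\gamma)}t^{\dinv(\gamma)}.$$
This identity is known, by Haiman's work together with \cite{GHag} for $m=1$ and \cite{Me} in general. Our proof recovers it from the total dimension alone. Theorem \ref{thm:haiman}(b) was used only for linear independence.
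\end{remark}

\section{The conjectured sets of generators}
We now translate the main theorem into the notation of the conjectures. The first corollary is the conjecture of Lee and Li \cite[\S4]{LL}.

\begin{cor}
For integers $\lambda_1\ge\dots\ge\lambda_n=0$ with $\lambda_i\le n-i$, let $D(\lambda)$ consist of the points
$$\big(n-i-\lambda_i,\ \#\{l>i:\lambda_i-\lambda_l+i-l\in\{0,1\}\}\big),\qquad i\in[n].$$
The determinants $\Delta(D(\lambda))$ form a minimal set of generators of $I$.
\end{cor}
\begin{proof}
The rule $\gamma_{n+1-i}=n-i-\lambda_i$ is a bijection onto the $1$-Dyck words. Since $\lambda_i-\lambda_l+i-l=\gamma_{n+1-l}-\gamma_{n+1-i}$, we have $D(\lambda)=D_0(\gamma)$.
\end{proof}

An \emph{$m$-Dyck path} $\pi$ goes from $(0,0)$ to $(mn,n)$ by north and east steps and stays weakly above the line $my=x$. For a square $w$ above $\pi$, let $\mathrm{arm}(w)$ and $\mathrm{leg}(w)$ be the numbers of squares between $w$ and $\pi$ in its row and in its column. For $1\le s\le mn$, let $a_s(\pi)$ count the full squares of column $s$ between $\pi$ and the line. Let $b_s(\pi)$ count the squares $w$ of column $s$ above $\pi$, within the $mn\times n$ rectangle, such that
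$$m\cdot\mathrm{leg}(w)\le\mathrm{arm}(w)\le m\cdot\mathrm{leg}(w)+m.$$
The second corollary is the conjecture of Lee, Li and Loehr \cite[Conjecture 6.1]{LLL}.

\begin{cor}
For $1\le c\le m$ let $D_c(\pi)=\{(a_s(\pi),b_s(\pi)):s\equiv c\bmod m\}$. The products $\prod_{c=1}^m\Delta(D_c(\pi))$, over all $m$-Dyck paths $\pi$, form a minimal set of generators of $I^m$.
\end{cor}
\begin{proof}
Give the point $(x,y)$ the height $my-x$, and let $\gamma_i$ be the height at which the $i$-th north step starts. The map $\pi\mapsto\gamma$ is a bijection onto $\Gamma$.

Suppose the east step in column $s$ ends at height $h$. Then $h\equiv-s\bmod m$ and $a_s(\pi)=\lfloor h/m\rfloor$. A square $w$ above this step lies in the row of a later north step, say the $l$-th, and $\gamma_l=h+m\cdot\mathrm{leg}(w)-\mathrm{arm}(w)$. So $b_s(\pi)$ counts the later north steps with $h-m\le\gamma_l\le h$.

The east steps correspond bijectively to the pairs $(i,h)$ with $\gamma_i\le h\le\gamma_i+m-1$: take the first step after the $i$-th north step that ends at height $h$. Between these two steps the path stays above height $h$. Hence $b_s(\pi)=\#\{l>i:h-m\le\gamma_l\le h\}$.

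Let $0\le r\le m-1$ satisfy $r\equiv s-1\bmod m$. In Definition \ref{def:G} we then have $j_i=h-m+1$, so $\alpha_i=a_s(\pi)$ and $\beta'_i=b_s(\pi)$. Thus $D_{r+1}(\pi)=D'_r(\gamma)$, and the product is $\pm G'(\gamma)$.
\end{proof}

\begin{remark}
For $m=1$, the polynomials $G'(\gamma)$ are those of Jiang's conjecture \cite{J} after interchanging $\x$ and $\y$, so that case follows as well. For $m\ge2$, Jiang's products come from a decomposition along the bounce path, and we do not prove that they form a basis.
\end{remark}

\end{document}
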